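# Cyclic Base Orderings of Matroids and MDS Codes for $b$-Symbol Read Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matroid of rank $r$ is cyclically orderable if its elements can be placed around a circle so that any $r$ consecutive ones form a base. We prove that every matroid of rank $r$ whose ground set splits into at least $400r^5$ bases is cyclically orderable. This case of a conjecture of Kajitani, Ueno and Miyano (1988) was known only for special classes of matroids. The same method proves in full a conjecture of Ding, Zhang and Ge (2016): for every prime power $q$ and every $b\ge2$, linear MDS $b$-symbol codes of distance $2b+1$ exist for all lengths from $2b+1$ to $(q^{b+1}-1)/(q-1)$.

## I. Introduction

A $b$-symbol read channel returns the cyclic windows of $b$ consecutive symbols of a stored word. The model is due to Cassuto and Blaum [1] for $b=2$, and to Yaakobi, Bruck and Siegel [2] in general. Codes that attain its Singleton bound are called maximum distance separable (MDS). Their construction leads to an ordering problem, in which the columns of a matrix must be arranged cyclically so that consecutive columns are independent.

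Ding, Zhang and Ge [3] conjectured that linear MDS $b$-symbol codes of distance $2b+1$ exist for every length $n$ with $2b+1\le n\le(q^{b+1}-1)/(q-1)$. The case $b=2$ was proved in [4]. The results of [3] cover $b=3$, $b=4$ with $q\ge3$, the largest length, and a range of lengths when $q\ge b\ge5$.

The ordering problem is older for matroids. Kajitani, Ueno and Miyano [5] conjectured that every uniformly dense matroid is cyclically orderable. Van den Heuvel and Thomassé [6] proved this when the rank and the number of elements are coprime. They also singled out the opposite case, in which the ground set is a union of $k$ disjoint bases, and noted that nothing was known for $k\ge3$, even for graphs. That case has since been proved for sparse paving [7], paving [8] and split matroids [9]. For $k=2$ it is a weak form of a question of Gabow [10], known for regular matroids [11] and for rank at most five [12].

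We prove the conjecture of Ding, Zhang and Ge for all parameters. We also answer the question on $k$ bases for every matroid of rank $r$, provided $k\ge400r^5$. With no assumption on divisibility, we show that a cyclic ordering exists whenever the density inequalities hold with additive slack $r^3$.

We borrow the language of closed trails from a construction of Chee, Ji, Kiah, Wang and Yin [13]. They repeat the coordinates of a short MDS code along a closed eulerian trail, so that read windows become edges. They reach a whole range of lengths by attaching edge-disjoint spanning cycles to a small seed graph. Our argument for unions of bases has a similar outline, but our setting raises two difficulties. First, matroid elements cannot be repeated, so we find interchangeable blocks that serve as copies of a coordinate. Second, a trail may end with its last window in the wrong order, so we equip the seed with switches that can correct any order. Reserving a flexible structure is the principle of the absorbing method [14], and sorting networks were used to route paths in [15].

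Section II fixes notation and relates codes to orderings. Section III introduces switches and proves the results on matroids. Section IV determines the lengths of the codes. Two technical proofs appear in the appendices.

## II. Preliminaries

We use standard matroid terminology [16] and write $\operatorname{rk}$ and $\operatorname{cl}$ for rank and closure. Unless stated otherwise, $M$ is a loopless matroid of rank $r\ge1$ on a set $E$ of $n$ elements. It is *uniformly dense* if $|X|\le(n/r)\operatorname{rk}X$ for all $X\subseteq E$. We use three known results.

**Theorem 2.1.**

(i) (Edmonds [17]) A set $U$ is a union of $k$ independent sets if and only if $|X|\le k\operatorname{rk}X$ for all $X\subseteq U$.

(ii) (Brualdi [18]) For bases $B$ and $T$, there is a bijection $\pi:B\to T$ such that $T-\pi(e)+e$ is a base for every $e\in B$.

(iii) (Van den Heuvel and Thomassé [6]) If $M$ is uniformly dense and $\gcd(n,r)=1$, then $M$ is cyclically orderable.

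A *window* of a sequence consists of $r$ consecutive terms. A *trail* is a sequence of at least $r$ distinct elements in which every window is a base. It traces a trail in the digraph whose vertices are the independent $(r-1)$-tuples and whose arcs are the ordered bases. The trail is *closed* if the windows that wrap around are also bases. A *cyclic ordering* is a closed trail containing all of $E$.

The next lemma is well known (see [6]).

**Lemma 2.1.** Let $Y,A,B$ be disjoint sets such that $Y\cup A$ and $Y\cup B$ are bases. For every ordering $x_1,\dots,x_h$ of $A$, there is an ordering $y_1,\dots,y_h$ of $B$ such that $Y\cup\{x_{i+1},\dots,x_h,y_1,\dots,y_i\}$ is a base for all $i$.

*Proof.* Choose $y_i$ by augmenting the independent set $Y\cup\{x_{i+1},\dots,x_h,y_1,\dots,y_{i-1}\}$ from the base $Y\cup B$. ∎

Taking $Y=\emptyset$, a base disjoint from a trail can be ordered so as to follow it. By reversal, it can also be ordered so as to precede it.

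The *$b$-weight* of $\mathbf c\in\mathbb F_q^n$ is the number of $i\in\mathbb Z_n$ with $(c_i,\dots,c_{i+b-1})\ne\mathbf 0$. A linear code of minimum $b$-weight $d$, where $b\le d\le n$, has dimension at most $n-d+b$ [3]. If equality holds, it is a *linear MDS $(n,d)_q$ $b$-symbol code*.

Let $\theta_r=(q^r-1)/(q-1)$. An *$(n,r)_q$-cycle* is a closed trail of $n$ distinct points of $\mathrm{PG}(r-1,q)$. The following connection is from [3], and we include a proof.

**Proposition 2.1.** If $n\ge2b+1$ and an $(n,b+1)_q$-cycle exists, then a linear MDS $(n,2b+1)_q$ $b$-symbol code exists.

*Proof.* Use the points as the columns of a parity-check matrix. The code has dimension $n-b-1$. A nonzero codeword has at least three nonzero entries, and they do not fit into $b+1$ cyclically consecutive positions.

Let $g_1,g_2,\dots$ be the cyclic distances between successive nonzero entries. The $b$-weight is $\sum_i\min(g_i,b)$. If at least two of the $g_i$ are at least $b$, this sum is at least $2b+1$. If exactly one is, the others add up to at least $b+1$, and the same bound holds. If none is, the sum is $n\ge 2b+1$. So the code meets the Singleton bound. ∎

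## III. Cyclic Orderings from Trails with Switches

Long trails are easy to build with Lemma 2.1, and the difficulty lies in closing them. Rank one is trivial, so we assume $r\ge2$.

### A. Closing a Trail by Switching

**Definition 3.1.** Let $v_1,\dots,v_\ell$ be a trail. A position $p$ with $r<p<\ell$ is a *switch* if
$$\{v_{p-r+1},\dots,v_{p-1},v_{p+1}\}$$
is a base. Its *type* is the residue of $p-\ell$ modulo $r$, taken in $\{0,\dots,r-1\}$.

**Proposition 3.1.** Suppose a trail has switches $p_1>p_2>\dots>p_h$ of nonzero types $\tau_1,\dots,\tau_h$, with $p_i-p_{i+1}\ge2$ for all $i<h$. Then its elements can be rearranged into a trail with the following properties.

(i) The first $r$ terms are unchanged.

(ii) The last window is obtained from the original one by interchanging the terms in places $\tau_i$ and $\tau_i+1$, for $i=1,\dots,h$ in turn.

*Proof.* Let $p^*\ge p_1$ be the last switch of type $\tau_1$. Interchange $v_p$ and $v_{p+1}$ for every $p\in\{p^*,p^*+r,\dots,\ell-r+\tau_1\}$. The only windows that change as sets are those ending at these positions $p$.

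The window ending at $p^*$ becomes a base, because $p^*$ is a switch. For $p>p^*$, put $Z=\{v_{p-r+2},\dots,v_{p-1}\}$. The new window is $Z+v_{p-r}+v_{p+1}$. The set $Z+v_{p+1}$ is independent and $p$ is not a switch, so
$$\operatorname{cl}(Z+v_{p+1})=\operatorname{cl}(Z+v_{p-r+1}).$$
This hyperplane does not contain $v_{p-r}$. Hence the new window is a base.

We have performed the first interchange without altering any term before position $p_1$. Whether $p_i$ is a switch depends only on the first $p_i+1$ terms. Thus $p_2,\dots,p_h$ are still switches, and the result follows by induction. ∎

**Example 3.1.** Let $r=2$, and denote each element by its parallel class. The trail $xyxzyxyx$ is not closed. Its last switch of type one is at position five. Interchanging positions $5,6$ and positions $7,8$ gives the closed trail $xyxzxyxy$.

### B. Cyclic Orderings from a Seed

We say that $M$ has *slack $s$* if
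$$|X|\le\frac nr\operatorname{rk}X-s\qquad\text{whenever }0<\operatorname{rk}X<r.$$
Switches are created with the following lemma, which is proved in Appendix A.

**Lemma 3.1.** Let $U$ be a spanning set that is not covered by two flats of positive ranks with sum $r$. Let $\{a,a'\}$ be an independent pair disjoint from $U$. Then there is $Z\subseteq U$ such that $Z+a+a'$ is a base and some three elements of $U\setminus Z$ are pairwise independent in $M/Z$.

**Proposition 3.2.** If $M$ has slack $r^3$, then $E$ can be arranged in a trail that has $(r-1)^2$ switches, pairwise at least two apart, whose types in order of decreasing position are
$$r-1,\ r-2,\ \dots,\ 1,\qquad\text{repeated $r-1$ times.}\tag{1}$$

*Proof.* Applying the slack condition to one element gives $n>r^4$. Let $\delta\in\{0,\dots,r-1\}$ be the residue of $n$ modulo $r$. We first build a *seed*: a trail of length $\ell=\delta+r^3-r<r^3$ with switches at
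$$p_i=\delta+r+i(r+1),\qquad 1\le i<r(r-1).$$
The last of these positions is $\ell-1$.

While we do so, the set $U$ of unused elements has more than $n-r^3$ members. A hyperplane has at most $n-r^3$ elements. Two flats of positive ranks with sum $r$ together have at most $n-2r^3$. Hence $U$ always satisfies the hypothesis of Lemma 3.1. Since $U$ spans, the trail can always be extended by one term.

Start with any ordered base. To create the switch $p_i$, extend the trail to length $p_i-r+1$, and let its last two terms be $a,a'$, in this order. Take $Z$ from Lemma 3.1 and append it, using Lemma 2.1 with $Y=\{a,a'\}$. Of the three elements supplied by Lemma 3.1, at least two, say $x$ and $y$, are not parallel to $a'$ in $M/Z$. Append $x,y$. The sets $Z+a'+x$, $Z+x+y$ and $Z+a'+y$ are bases. So we have a trail of length $p_i+1$ with a switch at $p_i$.

When the seed is complete, $|U|=\mu r$ for an integer $\mu>n/r-r^2$. For $X\subseteq U$ with $0<\operatorname{rk}X<r$,
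$$|X|\le\frac nr\operatorname{rk}X-r^3\le\mu\operatorname{rk}X.$$
By Theorem 2.1(i), $U$ splits into $\mu$ bases, which we append by Lemma 2.1. In the resulting trail, $p_i$ has type $i$ modulo $r$. Omitting the switches of type zero leaves (1). ∎

**Theorem 3.1.** Every loopless matroid of rank $r$ with slack $r^3$ is cyclically orderable.

*Proof.* Take the trail of Proposition 3.2. A subsequence of the $i$th pass in (1) can move any of the terms in places $i,\dots,r$ of the last window to place $i$, without disturbing earlier places. By Proposition 3.1, the last window can therefore be put in any order while the first window stays fixed. By Lemma 2.1, some order allows it to precede the first window. This closes the trail. ∎

### C. Cyclic Orderings from Attaching Closed Trails to a Seed

A union of disjoint bases need not have any slack. We split it into layers that do, at the cost of setting aside a small proportion of the bases.

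Fix a chain of flats $\emptyset=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_t=E$. Its $j$th *layer* is the loopless matroid $L_j=(M|V_j)/V_{j-1}$, of rank $r_j$. Put $L=L_1\oplus\dots\oplus L_t$. The bases of $L$ are exactly the bases $B$ of $M$ with $|B\cap V_j|=\operatorname{rk}V_j$ for all $j$.

A *round* is a list of $t$ sets, called *blocks*, of sizes $r_1,\dots,r_t$. It is *plain* if its $j$th block is a base of $L_j$ for every $j$. A *block trail* is a sequence of rounds whose blocks are pairwise disjoint and in which any $t$ consecutive blocks form a base of $M$. A *tour* is a block trail whose first and last rounds are plain. A single plain round is a tour.

Any choice of one base from each layer gives a base of $M$. The bases of $L_j$ thus behave as copies of one coordinate, and tours behave as closed trails through a common vertex. In particular, disjoint tours can be traversed one after another to give a single tour.

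A *pool of size $m$* consists of $m$ pairwise disjoint bases of each layer. The next result places an arbitrary base of $M$ on a tour. It is proved in Appendix B.

**Proposition 3.3.** Let $P$ be a pool of size at least $4r^3$, and let $B$ be a base of $M$ disjoint from its blocks. Then the elements of $B$, together with those of some $3r$ blocks of $P$ from each layer, can be arranged into a tour.

**Theorem 3.2.** If the ground set of a matroid of rank $r$ is the union of $k\ge400r^5$ pairwise disjoint bases, then the matroid is cyclically orderable.

*Proof.* Put $S=\lfloor k/(14r^2)\rfloor$, so that $S\ge28r^3$. Call a base $B$ *deficient* for a flat $X$ if $|B\cap X|<\operatorname{rk}X$.

*Step 1: the layers.* Begin with the chain $\emptyset\subsetneq E$, and keep all $k$ bases. Suppose a flat $X$ lies strictly between two successive members of the chain, and fewer than $S$ kept bases are deficient for $X$. Discard those bases and insert $X$ into the chain. This can happen at most $r-1$ times. At the end:

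- fewer than $rS$ bases have been discarded;
- every kept base is a base of $L$;
- for every flat $X$ with $V_{j-1}\subsetneq X\subsetneq V_j$ for some $j$, at least $S$ kept bases are deficient for $X$.

*Step 2: the reserve and the pool.* Assign each kept base to the *reserve* or to the pool by an independent fair coin. By Hoeffding's inequality, a given side receives less than a quarter of $N$ given bases with probability at most $e^{-N/8}$. Apply this to the deficient bases of each flat in Step 1, and twice to the family of all kept bases. There are at most $n^{r-1}+2\le n^r$ such events, and $N\ge S$ in each.

We have $n=kr<14r^3(S+1)\le S^2$. Also $S>16r\ln S$, since this holds at $S=28r^3$ for all $r\ge2$ and $S/\ln S$ is increasing. Hence $n^re^{-S/8}<1$, and some assignment avoids all these events. For this assignment the reserve is nonempty, and the pool has size at least
$$(k-rS)/4\ge3r^2S+4r^3.\tag{2}$$
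Moreover, each flat in Step 1 has at least $S/4\ge r^3$ deficient bases in the reserve. The flats of $L_j$ are the sets $X\setminus V_{j-1}$, where $X$ is a flat between $V_{j-1}$ and $V_j$. Therefore the restriction $N_j$ of $L_j$ to the elements of the reserve has slack $r^3$.

*Step 3: the initial tour.* If $r_j\ge2$, arrange $N_j$ in a trail by Proposition 3.2. If $r_j=1$, use any order. Cut the $j$th trail into blocks of length $r_j$, and interleave the blocks of the $t$ trails into plain rounds. Any $r$ consecutive elements of the result consist of $r_j$ consecutive terms of the $j$th trail, for each $j$. So the result is both a tour and a trail of $M$.

*Step 4: attaching the other tours.* By (2), Proposition 3.3 can be applied to the discarded bases one at a time, removing the used blocks from the pool each time. Group the remaining pool blocks into plain rounds. Traverse the initial tour first and then all the others. This gives a tour containing all of $E$.

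Order each block after the initial tour by Lemma 2.1, taking $Y$ to be the union of the $t-1$ preceding blocks and $A$ the block before those. We obtain a trail through $E$ whose first and last rounds are plain.

*Step 5: closing.* A switch of type $\tau\in\{1,\dots,r_j-1\}$ in the $j$th trail of Step 3 gives a switch of type $r_1+\dots+r_{j-1}+\tau$ in the full trail. The switches obtained in this way from Proposition 3.2 are pairwise at least two apart. Interchanges belonging to different layers act on different blocks, so they commute.

By (1) and Proposition 3.1, we can therefore give every block of the last round any order, while keeping the first round fixed. By Lemma 2.1 in $L_j$, order its $j$th block so that it can precede the $j$th block of the first round. Every window that wraps around is then a base of $L$, and hence of $M$. ∎

The $k$ given bases need not appear as intervals of this ordering. That stronger requirement is studied in [9].

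**Corollary 3.1.**

(i) A uniformly dense matroid of rank $r$ with $n\ge400r^6$ elements is cyclically orderable if $r$ divides $n$ or if $r$ is prime.

(ii) If the coordinates of a linear $[n,r]_q$ code split into at least $400r^5$ information sets, then a permutation of the coordinates makes it an MDS $(n,n)_q$ $r$-symbol code.

*Proof.* For (i), use Theorem 2.1(i) and Theorem 3.2 when $r$ divides $n$, and Theorem 2.1(iii) otherwise. For (ii), apply Theorem 3.2 to the columns of a generator matrix. No nonzero codeword then vanishes on a window. ∎

## IV. The Existence of Linear MDS $b$-Symbol Codes of Distance $2b+1$

We now turn to the following statement.

**Conjecture** (Ding, Zhang and Ge [3, Conjecture 1]). For every prime power $q$, every $b\ge2$ and every $n$ with $2b+1\le n\le\theta_{b+1}$, a linear MDS $(n,2b+1)_q$ $b$-symbol code exists.

By Proposition 2.1, it is enough to construct $(n,r)_q$-cycles with $r=b+1$. Switching gives all long cycles, and a recursion on $r$ gives nearly all short ones.

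### A. Long Cycles from Primitive Elements

The powers of a primitive element give a cycle of length $\theta_r$, as in the constacyclic construction of [3]. We show that, for a suitable primitive element, every long enough initial segment can be closed.

**Proposition 4.1.** An $(n,r)_q$-cycle exists whenever $r\ge3$ and $r(r+1)\le n\le\theta_r$.

*Proof.* By a theorem of Cohen [19], $\mathbb F_{q^r}$ has a primitive element $\alpha$ with nonzero trace over $\mathbb F_q$. The elements $1,\alpha,\dots,\alpha^{n-1}$ represent distinct points and form a trail. The coefficient of $x^{r-1}$ in the minimal polynomial of $\alpha$ is nonzero, so $1,\alpha,\dots,\alpha^{r-2},\alpha^r$ are independent. Hence every position $p$ with $r<p<n$ is a switch.

Odd–even transposition sorting [20, Section 5.3.4] realizes any permutation of $r$ items in $r$ phases, each consisting of disjoint adjacent interchanges. To interchange places $\tau$ and $\tau+1$ in phase $i$, use the switch $n-ir+\tau$. Within a phase, take the values of $\tau$ in decreasing order.

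The positions used decrease by at least two at each step, and all exceed $n-r^2\ge r$. By Proposition 3.1, the last window can be put in any order. By Lemma 2.1, one of these orders closes the trail. ∎

### B. Short Cycles via Extension

**Proposition 4.2.** Let $r\ge3$, and suppose an $(n',r-1)_q$-cycle exists. Let $h_1,\dots,h_c\in\{0,\dots,r-1\}$ have sum $n'$ and satisfy

(i) $h_c=r-1$,

(ii) $h_i+h_{i+1}\ge r-2$ for $1\le i<c$,

(iii) $q^{h_i}\ge i$ for $1\le i\le c$.

Then an $(n'+c,r)_q$-cycle exists.

*Proof.* Place the given cycle in $\mathbb F_q^{r-1}\times\{0\}$, and call its points *old*. Cut it into segments of lengths $h_1,\dots,h_c$. Before the $i$th segment, insert a *new* point $u_i=(y_i,1)$, where the $y_i\in\mathbb F_q^{r-1}$ are distinct vectors to be chosen.

Every cyclic window contains a new point. By (i) and (ii), it contains at most two. A window with one new point is a base. A window with two consists of $u_i,u_{i+1}$, for some $i<c$, and $r-2$ consecutive old points. It is a base exactly when $y_{i+1}-y_i$ lies outside the span of those old points.

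Fix $i<c$. There are $d=r-1-h_i$ such windows. With a suitable cyclic numbering of the old points, their old parts are $w_l,\dots,w_{l+r-3}$ for $1\le l\le d$. Let $f_l$ be a nonzero linear functional on $\mathbb F_q^{r-1}$ vanishing on the $l$th part. Then $f_l(w_{l+r-2})\ne0$, whereas $f_{l'}(w_{l+r-2})=0$ for $l<l'\le d$. So $f_1,\dots,f_d$ are independent. Given $y_i$, exactly $q^{h_i}$ vectors $y$ satisfy $f_l(y-y_i)=1$ for all $l$.

Choose $y_1$ arbitrarily, and take each $y_{i+1}$ among these solutions. If $d>0$, then $y_i$ is not a solution, and (iii) leaves a solution different from $y_1,\dots,y_{i-1}$. If $d=0$, there are $q^{r-1}\ge c>i$ solutions, so again an unused one exists. ∎

**Proposition 4.3.** An $(n,5)_2$-cycle exists for $22\le n\le29$.

*Proof.* Let $\alpha$ be a root of the primitive polynomial $x^5+x^2+1$. Table I lists the cycles by exponents of $\alpha$. Five consecutive powers are always independent, so at most eight windows in each row need checking. These involve only $1,\alpha,\alpha^2,\alpha^3$ and $\alpha^{17},\dots,\alpha^{30}$. In the basis $\alpha^4,\dots,\alpha,1$, the latter are
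$$\begin{gathered}10011,\ 00011,\ 00110,\ 01100,\ 11000,\ 10101,\ 01111,\\ 11110,\ 11001,\ 10111,\ 01011,\ 10110,\ 01001,\ 10010.\end{gathered}$$
Row reduction shows that each of these windows has rank five. ∎

**Table I. Binary cycles of rank five**

| $n$ | Exponents | $n$ | Exponents |
|---|---|---|---|
| 22 | $0,\dots,21$ | 26 | $0,\dots,24,28$ |
| 23 | $0,\dots,20,24,28$ | 27 | $0,\dots,23,29,30,24$ |
| 24 | $0,\dots,21,27,28$ | 28 | $0,\dots,24,30,26,25$ |
| 25 | $0,\dots,24$ | 29 | $0,\dots,24,30,29,28,25$ |

### C. Complete Determination of the Lengths

**Theorem 4.1.** An $(n,r)_q$-cycle exists for every prime power $q$, every $r\ge3$ and every $n$ with $r\le n\le\theta_r$.

*Proof.* The cases $r=3$ and $r=4$ are proved in [3, Sections 3.1 and 3.2]. Let $r\ge5$ and proceed by induction. By Proposition 4.1, we may assume $n<r(r+1)$.

Put $c=\lceil n/r\rceil$ and $n'=n-c$, so that $r-1\le n'\le r^2-2$. Take
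$$h_1=n-1-(c-1)r,\qquad h_2=\dots=h_c=r-1.$$
These numbers satisfy the conditions of Proposition 4.2, since $c\le r+1\le q^{r-1}$. The induction hypothesis supplies the shorter cycle as long as $n'\le\theta_{r-1}$.

We have $r^2-2\le\theta_{r-1}$ unless $q=2$ and $r\in\{5,6\}$. In these two cases, $n'\le\theta_{r-1}$ still holds for $n\le19$ and $n\le38$, respectively. Table II covers the remaining lengths. ∎

**Table II. The remaining binary cycles**

| $r$ | $n$ | Construction | $(h_1,\dots,h_c)$ |
|---|---|---|---|
| 5 | 20 | Proposition 4.2, $n'=15$ | $(2,3,3,3,4)$ |
| 5 | 21 | Proposition 4.2, $n'=15$ | $(1,2,2,3,3,4)$ |
| 5 | 22–29 | Proposition 4.3 | |
| 6 | 39 | Proposition 4.2, $n'=31$ | $(3,3,4,4,4,4,4,5)$ |
| 6 | 40 | Proposition 4.2, $n'=31$ | $(3,3,3,3,3,3,4,4,5)$ |
| 6 | 41 | Proposition 4.2, $n'=31$ | $(2,2,2,3,3,3,3,4,4,5)$ |

**Corollary 4.1.** Let $q$ be a prime power and $b\ge2$. A linear MDS $(n,2b+1)_q$ $b$-symbol code exists if and only if
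$$2b+1\le n\le\frac{q^{b+1}-1}{q-1}.$$

*Proof.* Existence follows from Theorem 4.1 and Proposition 2.1. The converse was observed in [3]. The distance cannot exceed the length. A word with at most two nonzero entries has $b$-weight at most $2b$, so the columns of a parity-check matrix are distinct points of $\mathrm{PG}(b,q)$. ∎

## V. Conclusion

We constructed cyclic orderings by attaching closed trails to a seed and correcting the last window with switches. This proves the conjecture of Ding, Zhang and Ge on distance $2b+1$ for all parameters. It also shows that a matroid of rank $r$ is cyclically orderable if it has slack $r^3$, or if it is a union of at least $400r^5$ disjoint bases. We have not optimized these bounds. Our argument does not settle the question for a small number of bases, and in particular it does not reach Gabow's case of two.

## Appendix A: Three Points in a Contraction

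*Proof of Lemma 3.1.* For a base $T\subseteq U$, define a graph $G_T$ on $T$. Distinct $w,w'$ are adjacent if some $f\in U$ lies in neither $\operatorname{cl}(T-w)$ nor $\operatorname{cl}(T-w')$. We call such an $f$ a *witness*.

The graph $G_T$ is connected. Otherwise $T$ has a partition into nonempty sets $I,J$ with no edge between them. No fundamental circuit of an element of $U\setminus T$ then meets both parts. So $U\subseteq\operatorname{cl}I\cup\operatorname{cl}J$, contrary to the hypothesis.

Since $U$ spans, there are triples $(Z,x,y)$ for which $Z+a+a'$ and $T=Z+x+y\subseteq U$ are bases. Choose one that minimizes the distance from $x$ to $y$ in $G_T$. If $x$ and $y$ are adjacent with witness $f$, then $x,y,f$ are pairwise independent in $M/Z$, as required.

Otherwise, let $x,z,z',\dots,y$ be a shortest path, where possibly $z'=y$. Let $f$ witness $xz$, and let $f'$ witness $zz'$. Since the path is shortest,
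$$f'\in\operatorname{cl}(T-x),\qquad f\in\operatorname{cl}(T-w)\quad\text{for }w\in\{z',\dots,y\}.\tag{3}$$
Put $Z_0=Z-z$. We have $f\in\operatorname{cl}(Z+x)\setminus\operatorname{cl}(Z_0+x)$, so $z\in\operatorname{cl}(Z_0+x+f)$. As $z\notin\operatorname{cl}(Z_0+a+a')$, at least one of $x,f$ lies outside $\operatorname{cl}(Z_0+a+a')$.

If $x$ does, then the triple $(Z_0+x,z,y)$ contradicts minimality.

If $f$ does, consider the triple $(Z_0+f,x,y)$, whose base is $T'=T-z+f$. By (3), $\operatorname{cl}(T'-w)=\operatorname{cl}(T-w)$ for $w\in\{z',\dots,y\}$. So $z',\dots,y$ is a path in $G_{T'}$. The hyperplanes $\operatorname{cl}(T'-x)$ and $\operatorname{cl}(T-x)$ are distinct, because only the first contains $f$. Their intersection is therefore $\operatorname{cl}(T-x-z)$, which does not contain $f'$. By (3), $f'\notin\operatorname{cl}(T'-x)$. Thus $f'$ witnesses the edge $xz'$ in $G_{T'}$, again contradicting minimality. ∎

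## Appendix B: Tours Containing a Prescribed Base

Let $e\in B$, and let $x$ belong to a block of a pool. Form three plain rounds from distinct blocks of the pool, with $x$ in the middle round, and replace $x$ by $e$. If the result is a block trail, we call it an *$(e,x)$-detour*. It is a tour that uses $e$ and leaves $x$ over. We must choose detours whose leftover elements form a base of $L$.

**Lemma B.1.** In a pool of size $m\ge r^3$ disjoint from $B$, there are elements $x_e$, $e\in B$, forming a base of $L$, such that an $(e,x_e)$-detour exists for each $e$.

*Proof.* A *selection* is a choice of one block from each layer, identified with the union of these blocks. There are $m^t$ selections.

Fix $e\in B$ and an element $x$ of a block in layer $j$. Let $\mathcal G$ be the set of selections $T$ that contain $x$ and for which $T-x+e$ is a base of $M$. List the other layers in cyclic order as
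$$(d_1,\dots,d_{t-1})=(j+1,\dots,t,1,\dots,j-1).$$
Put $\mathcal G_{t-1}=\mathcal G$. For $i=t-1,\dots,1$, let $\mathcal G_{i-1}$ consist of those $T\in\mathcal G_i$ that differ from another member of $\mathcal G_i$ only in layer $d_i$. Each step removes at most one selection for each choice of blocks outside layers $j$ and $d_i$. Hence $|\mathcal G\setminus\mathcal G_0|\le(t-1)m^{t-2}$.

Let $T\in\mathcal G_0$ have blocks $T_1,\dots,T_t$. We can replace $T_{d_1},\dots,T_{d_{t-1}}$ in turn by different blocks $T'_{d_1},\dots,T'_{d_{t-1}}$ without leaving $\mathcal G$. So any $t$ consecutive blocks of
$$T_{d_1},\dots,T_{d_{t-1}},\ \ T_j-x+e,\ \ T'_{d_1},\dots,T'_{d_{t-1}}$$
form a base. Prepend unused blocks from layers $1,\dots,j$, and append unused blocks from layers $j,\dots,t$. Every new group of $t$ consecutive blocks is a selection. We thus obtain an $(e,x)$-detour.

There are $mr^2$ pairs $(e,x)$, and $mr^2(t-1)m^{t-2}<m^t$. So some selection $T$ lies in $\mathcal G\setminus\mathcal G_0$ for no pair. Apply Theorem 2.1(ii) to $B$ and this $T$, and put $x_e=\pi(e)$. ∎

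The detours in Lemma B.1 may overlap. We now make them disjoint.

*Proof of Proposition 3.3.* For a pool $Q\subseteq P$ and $e\in B$, let $F_e(Q)$ be the closure in $L$ of the set of all $x$ for which $Q$ admits an $(e,x)$-detour. These flats can only shrink when $Q$ does, and the sum of their ranks in $L$ is at most $r^2$.

Start with $Q=P$. Whenever removing some $3r$ blocks from each layer lowers this sum, remove them. After at most $r^2$ steps, we reach a pool $Q$ of size at least $r^3$ whose flats $F_e=F_e(Q)$ are unchanged by the removal of any $3r$ blocks from each layer.

By Lemma B.1, there are elements $x_e\in F_e$ that form a base of $L$. Treat the elements $e\in B$ one at a time. The detours chosen so far occupy fewer than $3r$ blocks of each layer, so the remaining blocks of $Q$ still yield the flat $F_e$. This flat contains $x_e$. It is therefore not contained in the closure in $L$ of $\{x_{e'}:e'\ne e\}$. Hence the remaining blocks admit an $(e,x)$-detour with $x$ outside that closure. Choose this detour and replace $x_e$ by $x$. The elements $x_{e'}$, $e'\in B$, still form a base of $L$.

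We end with $r$ detours built from distinct blocks. Together they use all of $B$, and their leftover elements form a plain round. The detours followed by this round give the required tour. ∎
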